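# Cyclotomic elements in $K_2$: Browkin's conjecture for number fields and function fields, and the failure of generation over $\mathbb Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n(F)\subset K_2(F)$ be the set of symbols $\{a,\Phi_n(a)\}$. Browkin conjectured that $G_n(F)$ is not a subgroup for $n\ne1,2,3,4,6$. We prove this for every number field, and for every function field in which $n$ is invertible. Qin conjectured that these symbols generate the torsion of $K_2(F)$. We disprove this over $\mathbb Q$: the cyclotomic elements of all orders together generate a subgroup of infinite index in $K_2(\mathbb Q)$. When $F$ contains a primitive $n$-th root of unity, we prove Qin's conjecture, with a bound on word length depending only on $n$.

## 1. Introduction

We write $K_2(F)$ additively and denote its $n$-torsion by $K_2(F)[n]$. If $F$ contains a primitive $n$-th root of unity $\zeta$, then

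$$K_2(F)[n]=\{\zeta,F^*\}.\tag{1.1}$$

This is due to Tate [T] for global fields, and to Merkurjev and Suslin in general (see [S]). Seeking a description that does not require $\zeta\in F$, Browkin [B] introduced the *cyclotomic elements*

$$c_n(a)=\{a,\Phi_n(a)\},\qquad G_n(F)=\{c_n(a): a\in F,\ a\Phi_n(a)\neq0\},$$

where $\Phi_n$ is the $n$-th cyclotomic polynomial. They are killed by $n$ when $n\ge 2$. He showed that $G_n(F)$ is a subgroup for $n=1,2,3,4,6$ and $F\ne\mathbb F_2$. Two conjectures have guided later work; see [XS, §1] for a survey.

**Browkin's conjecture.** *For $n\neq1,2,3,4,6$, the set $G_n(F)$ is not a subgroup of $K_2(F)$.*

Some restriction on $F$ is necessary, since the statement fails for finite fields and for many local fields [G]. To my knowledge, the best previous results are the following.

* For $F=\mathbb Q$, the conjecture holds for $n=5,7$ and powers of $2$ (Qin [Q1, Q2]), for $n=2^r3^s$ (Xu and Qin, see [XS]), and for some further special values [CXQ].
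* For number fields, it holds when $n\neq4,8,12$ is not squarefree. Xu and Liu [XL] proved this using Faltings' theorem, together with an analogue for function fields over algebraically closed fields. Xu and Sun [XS, Theorem 1.2] strengthened it.
* For $F=k(x)$, it holds when $n\geq5$ is prime and $\Phi_n$ is irreducible over $k$ [XSC, XS].

Xu and Sun single out prime $n$ over number fields as the difficult open case.

**Qin's conjecture** (see [XS, §1]). *The group $K_2(F)[n]$ is generated by the sets $G_m(F)$ with $m\mid n$.*

This is known for $n=3$ (Browkin, Urbanowicz [U]), for $n=4$ (Browkin, Qin), and for $n=5$ over $\mathbb Q$ (Lenstra).

We prove the following results.

**Theorem A.** *Let $F$ be a number field, or a finitely generated transcendental extension of an arbitrary field. Let $n\neq1,2,3,4,6$ be invertible in $F$. Then $G_n(F)$ is not a subgroup of $K_2(F)$. More strongly, $G_n(F)+G_n(F)$ is not contained in a finite union of translates of $G_n(F)$.*

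**Theorem B.** *There is a surjective homomorphism $K_2(\mathbb Q)\to\mathbb Q_3/\mathbb Z_3$ that vanishes on $G_n(\mathbb Q)$ for every $n$. It does not vanish on the symbol $\{3,109\}$, which has order $27$. In particular, Qin's conjecture fails over $\mathbb Q$ for every multiple of $27$.*

**Theorem C.** *For each $n\ge3$ there is a constant $C(n)$ with the following property. If a field $F$ contains a primitive $n$-th root of unity, then every element of $K_2(F)[n]$ is a sum of at most $C(n)$ elements of $G_n(F)$.*

Xu and Sun also conjectured that, for a number field $F$ and a prime $l>5$, the set $G_l(F)$ contains no nontrivial subgroup [XS, Conjecture 10.5]. This is false for every $l$.

**Proposition D.** *For every odd prime $l$ and every $r\geq 1$, there is a number field $F$ such that $G_l(F)$ contains a subgroup isomorphic to $(\mathbb Z/l)^r$.*

We do not decide Qin's conjecture over $\mathbb Q$ for prime $n\geq7$.

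The main case of Theorem A is that of a global field not containing $\zeta$. It is proved in §5 using Chebotarev's theorem, a sieve, and a pigeonhole argument resting on the inequality $\varphi(n)<n$. The other cases are in §6. Theorem B comes from a reciprocity obstruction at the prime $3$, and its proof in §7 depends only on §2.

## 2. Tame symbols

Unless stated otherwise, $n\ge3$ is invertible in $F$. Put $d=\varphi(n)$, $c=c_n$ and $G=G_n(F)$. Let $P$ be the set of primitive $n$-th roots of unity in $\overline F$, and fix $\zeta\in P$. The hypothesis on $n$ in Theorem A says that $d\geq4$, and it implies $n\ge5$.

We have $\Phi_n(0)=1$ and $\Phi_n(1/a)=a^{-d}\Phi_n(a)$. Since $d$ is even, $d\{a,a\}=0$. Hence $c(1/a)=-c(a)$, so $G=-G$. Also $0=c(1)\in G$. We write $G^{(m)}$ for the set of sums of $m$ elements of $G$.

For a discrete valuation $v$ with residue field $k_v$, the tame symbol $\partial_v:K_2(F)\to k_v^*$ is given by

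$$\partial_v\{x,y\}=(-1)^{v(x)v(y)}x^{v(y)}y^{-v(x)}\bmod v.$$

An element $\xi$ is *ramified* at $v$ if $\partial_v\xi\neq1$. Put $e_v(a)=\max(v(\Phi_n(a)),0)$.

**Lemma 2.1.** *If $e_v(a)=0$, then $\partial_vc(a)=1$. If $e_v(a)>0$, then $a$ is a unit, its residue $\bar a$ is a root of $\Phi_n$, and*

$$\partial_vc(a)=\bar a^{\,e_v(a)}.$$

*In particular, if $n$ is invertible in $k_v$, then $c(a)$ is ramified at $v$ exactly when $n\nmid e_v(a)$.*

*Proof.* If $v(a)>0$, then $\Phi_n(a)\equiv1$ and the tame symbol is trivial. The case $v(a)<0$ follows from $c(1/a)=-c(a)$. The case $v(a)=0$ is the definition. Finally, when $n$ is invertible in $k_v$, the roots of $\Phi_n$ in $k_v$ have order exactly $n$. ∎

## 3. Proof of Theorem C

The argument was suggested by the irreducibility of Steinberg representations over infinite fields [PS], but does not use that result.

Since $K_2$ of a finite field vanishes, we may assume that $F$ is infinite. Put $\psi(u)=\{\zeta,u\}$ and $J=\{1\le j<n:\gcd(j,n)=1\}$. Then $n\psi=0$ and $\sum_{j\in J}j=nd/2\equiv0 \pmod n$. The Steinberg relation gives

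$$c(a)=\sum_{j\in J}\{a,1-\zeta^{-j}a\}=\sum_{j\in J}j\,\psi(1-\zeta^{-j}a).\tag{3.1}$$

Let $\ell_j(x,y)=y-\zeta^{-j}x$. If no $\ell_j$ vanishes at $w=(x,y)\in F^2$, then

$$g(w):=\sum_{j\in J}j\,\psi(\ell_j(w))\in G .$$

Indeed, $g(w)=c(x/y)$ if $xy\ne0$. Otherwise $g(w)=0$, using $\{z,-z\}=0$.

We work with functions from $F$ to $K_2(F)[n]$ defined outside a finite set. All assertions about their values are meant outside a finite set. Let $\tau_hf(t)=f(t+h)$.

**Step 1.** *For any elements $h_j\in F$, indexed by $j\in J\setminus\{1\}$, the function $\prod_{j\ne1}(1-\tau_{h_j})\psi$ has values in $G^{(2^{d-1})}$.*

Choose $w_j\in\ker\ell_j$ with $\ell_1(w_j)=h_j$. For $I\subset J\setminus\{1\}$, put $w_I=\sum_{j\in I}w_j$ and $h_I=\sum_{j\in I}h_j$. Suppose that all $t+h_I$ are nonzero. Since $F$ is infinite, we can choose $w$ with $\ell_1(w)=t$ such that all $\ell_j(w+w_I)$ are nonzero. Then

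$$\sum_I(-1)^{|I|}g(w+w_I)=\sum_I(-1)^{|I|}\psi(t+h_I),$$

because for $j\neq1$ the terms involving $\ell_j$ cancel in pairs $I$, $I\cup\{j\}$. This proves Step 1.

**Step 2.** Parametrize the affine line $\ell_{n-1}=1$ by $t$. On this line each other $\ell_j$ has the form $\gamma_j(t+s_j)$ with $\gamma_j\neq0$. Hence there is a constant $\gamma\in K_2(F)[n]$ such that $T\psi+\gamma$ has values in $G$, where

$$T=\sum_{j\ne n-1}j\,\tau_{s_j}.$$

As $\sum_{j\neq n-1}j\equiv1\pmod n$, we have $T=1-N$ with $N=\sum_{j\ne n-1}j(1-\tau_{s_j})$. The operator $N$ kills constants, so

$$\psi+\gamma=(1+N+\dots+N^{d-2})(T\psi+\gamma)+N^{d-1}\psi .$$

Expand the powers of $N$ and apply Step 1 to the last term. This shows that $\psi+\gamma$ has values in $G^{(m)}$, with $m$ depending only on $n$. For $u\in F^*$ and all but finitely many $t$, it follows that

$$\psi(u)=\psi(ut)-\psi(t)\in G^{(2m)}.$$

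Now (1.1) proves Theorem C. ∎

## 4. Almost prime values

Let $F$ be a global field. Choose a subring $A=\mathbb Z$ or $\mathbb F_p[t]$ such that $F$ is finite and separable over $F_0=\operatorname{Frac}A$. Let $\mathcal O$ be the integral closure of $A$ in $F$.

The next lemma is a standard consequence of Brun's sieve. To cover both characteristics we give a proof, using the Brun–Hooley method [FH]. What matters is that $R$ does not depend on $\Sigma$.

**Lemma 4.1.** *There is an integer $R=R(F,n)$ with the following property. For every finite set $\Sigma$ of primes of $\mathcal O$ and every $a_0\in\mathcal O$, there is $a\in\mathcal O$ such that $a\equiv a_0\bmod v^2$ for all $v\in\Sigma$, and $\Phi_n(a)$ is nonzero and has at most $R$ prime divisors outside $\Sigma$.*

*Proof.* Put $|m|=\#(A/m)$ for $m\neq0$, put $|0|=0$, and let $D=d[F:F_0]$. Choose $M\in A\setminus\{0\}$ divisible by $v^2$ for each $v\in\Sigma$, and by each prime $\pi$ of $A$ with $|\pi|<2D$. By the Chinese remainder theorem, we may assume that $a_0$ is divisible by every prime of $\mathcal O$ that divides $M$ and is not in $\Sigma$. No such prime divides $\Phi_n(a_0+My)$ for $y\in A$.

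The polynomial $g(y)=N_{F/F_0}\Phi_n(a_0+My)$ has degree $D$ and leading coefficient $M^D$. For $\pi\nmid M$, the proportion $\delta_\pi$ of residues $y \bmod \pi$ with $\pi\mid g(y)$ is therefore at most $D/|\pi|\le1/2$.

Let $z$ be large. For $j\geq1$, let $\mathcal P_j$ be the set of primes $\pi\nmid M$ with $z^{2^{-j}}<|\pi|\le z^{2^{1-j}}$. Mertens' estimate gives $\sum_{\mathcal P_j}\delta_\pi\le B$, with $B$ depending only on $A$ and $D$. Put $k_j=2(h+j)$, where the integer $h=h(B)$ is so large that

$$e^{2B}\sum_{j\geq1}\frac{B^{k_j+1}}{(k_j+1)!}\le\frac12 .$$

Let $X_j(y)$ be the number of $\pi\in\mathcal P_j$ dividing $g(y)$, and let $I_j$ be the indicator of $X_j=0$. Put $U_j=\sum_{i\le k_j}(-1)^i\binom{X_j}{i}$. The Bonferroni inequalities give $0\le I_j\le U_j\le I_j+\binom{X_j}{k_j+1}$. Hence

$$\prod_jI_j\ \ge\ \prod_jU_j-\sum_j\binom{X_j}{k_j+1}\prod_{i\neq j}U_i.\tag{4.1}$$

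First let $y$ be uniformly distributed modulo the product of all the primes in the sets $\mathcal P_j$. Then the $X_j$ are independent, and

$$\mathbb E\,U_j\ge\prod_{\mathcal P_j}(1-\delta_\pi)\ge e^{-2B},\qquad \mathbb E\binom{X_j}{k_j+1}\le\frac{B^{k_j+1}}{(k_j+1)!}.$$

So the right side of (4.1) has mean at least $\frac12\prod_\pi(1-\delta_\pi)\gg(\log z)^{-2D}$.

That right side is a signed sum of indicators of conditions $m\mid g(y)$. The moduli $m$ are distinct and satisfy $|m|\le z^u$, where $u=\sum_j2^{1-j}(k_j+1)$. Averaging instead over $|y|\le z^{3u}$ thus changes the mean by $O(z^{-u})$.

For large $z$ we therefore find $y$ with $|y|\le z^{3u}$ such that no prime $\pi\nmid M$ with $|\pi|\le z$ divides $g(y)$. For large $z$ we also have $0<|g(y)|\le z^{3uD+1}$. So $g(y)$ has at most $3uD+1$ prime factors not dividing $M$. Take $a=a_0+My$ and any integer $R\geq[F:F_0](3uD+1)$. ∎

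## 5. Theorem A for global fields not containing $\zeta$

Let $F$ be a global field, let $d\ge4$, and suppose that $L=F(\zeta)\neq F$. Fix $\sigma\ne1$ in $\operatorname{Gal}(L/F)$. It fixes no element of $P$. In this section, "prime" means a nonzero prime of $\mathcal O$ or of its integral closure in $L$.

Suppose that $G+G\subset\Xi+G$ with $\Xi$ finite. Let $S$ be the finite set of primes that divide $n$ or at which some element of $\Xi$ is ramified. Take $R$ from Lemma 4.1. Since $d<n$, we can choose $N\ge1$ with

$$n^N>d^{\,N+R+1}.\tag{5.1}$$

**Step 1: a family of $n^N$ cyclotomic elements.** For each $\mathbf i=(i_1,\dots,i_N)\in(\mathbb Z/n)^N$, choose a prime $q_{\mathbf i}\notin S$ that splits completely in $L$, and a prime $Q_{\mathbf i}$ of $L$ above it. Take the $q_{\mathbf i}$ distinct. By the Chinese remainder theorem there are $a_{\mathbf i}\in\mathcal O$ with

$$\operatorname{ord}_{Q_{\mathbf i}}(a_{\mathbf i}-\zeta)=1,\qquad a_{\mathbf i}\equiv0\bmod q_{\mathbf k}\quad(\mathbf k\neq\mathbf i).$$

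By Lemma 2.1, the tame symbol of $c(a_{\mathbf i})$ at $q_{\mathbf i}$ is $\zeta\bmod Q_{\mathbf i}$, and $c(a_{\mathbf i})$ is unramified at the other $q_{\mathbf k}$. Let $T$ consist of $S$ and all primes at which some $c(a_{\mathbf i})$ is ramified.

**Step 2: $N$ test primes.** For $1\le r\le N$, define a homomorphism $\lambda_r:L^*/L^{*n}\to\mathbb Z/n$ by

$$\lambda_r(u)=\sum_{\mathbf i}i_r\big(\operatorname{ord}_{Q_{\mathbf i}}u+\operatorname{ord}_{\sigma Q_{\mathbf i}}u\big).$$

Let $V\subset L^*/L^{*n}$ consist of the classes whose valuation is divisible by $n$ at every prime not above $T$. This group is finite, by the unit theorem and the finiteness of the class group. Kummer theory identifies $\operatorname{Gal}(L(V^{1/n})/L)$ with $\operatorname{Hom}(V,\mu_n)$.

By Chebotarev's theorem, the primes of $L$ whose Frobenius is $u\mapsto\zeta^{\lambda_r(u)}$ have positive Dirichlet density. The primes of residue degree greater than $1$ over $F$ have density zero. We can therefore choose distinct primes $w_1,\dots,w_N\notin T$ of $F$, split completely in $L$, and primes $W_r\mid w_r$ of $L$, such that

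$$u\in V\text{ and }u\text{ is an }n\text{-th power in }L_{W_r}\quad\Longrightarrow\quad\lambda_r(u)=0.\tag{5.2}$$

**Step 3: one more cyclotomic element.** Apply Lemma 4.1 with $\Sigma$ consisting of all the $w_r$ and $q_{\mathbf i}$. We obtain $a\in\mathcal O$ such that

* $\operatorname{ord}_{W_r}(a-\zeta)=1$ for all $r$;
* $a\equiv0\bmod q_{\mathbf i}$ for all $\mathbf i$;
* $\Phi_n(a)$ has at most $R$ prime divisors outside $\Sigma$.

Thus $c(a)$ is unramified at every $q_{\mathbf i}$. Let $Z$ be the set of primes outside $T$ at which $c(a)$ is ramified. Then $Z$ contains every $w_r$, and $|Z|\le N+R$.

**Step 4: pigeonhole.** By hypothesis we can write

$$c(a)+c(a_{\mathbf i})=\xi_{\mathbf i}+c(b_{\mathbf i}),\qquad\xi_{\mathbf i}\in\Xi,\quad b_{\mathbf i}\in F.$$

Outside $T$, the element $c(b_{\mathbf i})$ has the same tame symbols as $c(a)$. At each $q_{\mathbf k}$ it has the same tame symbol as $c(a_{\mathbf i})$. By Lemma 2.1, $b_{\mathbf i}$ reduces to a root of $\Phi_n$ at each $v\in Z$. Likewise, $b_{\mathbf i}\equiv\theta_{\mathbf i}\bmod Q_{\mathbf i}$ for some $\theta_{\mathbf i}\in P$.

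There are at most $d^{\,N+R+1}$ possibilities for these residues together with $\theta_{\mathbf i}$. By (5.1), there are $\mathbf i\neq\mathbf j$ such that $b=b_{\mathbf i}$ and $b'=b_{\mathbf j}$ satisfy

$$b\equiv b'\bmod v\quad\text{for all }v\in Z,\qquad\theta_{\mathbf i}=\theta_{\mathbf j}=:\theta .$$

Define $e\in(\mathbb Z/n)^*$ by $\theta^e=\zeta$. Comparing tame symbols gives the following congruences modulo $n$:

1. $e_v(b)\equiv e_v(b')$ for $v\in Z$.
2. $e_v(b)\equiv e_v(b')\equiv0$ for $v\notin T\cup Z$.
3. $e_{q_{\mathbf i}}(b)\equiv e$, and $e_{q_{\mathbf k}}(b)\equiv0$ for $\mathbf k\ne\mathbf i$. The same holds for $b'$ with $\mathbf j$ in place of $\mathbf i$.

**Step 5: a cross-ratio.** Choose $r$ with $i_r\neq j_r$. Let $\rho\in P$ be the root with $b\equiv b'\equiv\rho\bmod W_r$. Since $\theta\neq\sigma\theta$ and $d\ge4$, we can choose

$$\alpha\in\{\theta,\sigma\theta\}\setminus\{\rho\},\qquad\beta\in P\setminus\{\theta,\sigma\theta,\rho\}.$$

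Put $f(x)=(x-\alpha)/(x-\beta)$ and $u=f(b)/f(b')\in L^*$.

Let $W$ be a prime of $L$ above a prime $v\nmid n$. It is unramified over $F$, and the elements of $P$ are distinct modulo $W$. Hence, for $x\in\{b,b'\}$,

$$\operatorname{ord}_Wf(x)=\begin{cases}e_v(x)&\text{if }x\equiv\alpha\bmod W,\\-e_v(x)&\text{if }x\equiv\beta\bmod W,\\0&\text{otherwise.}\end{cases}\tag{5.3}$$

By (1), (2) and (5.3), the class of $u$ lies in $V$. Since $\rho\ne\alpha,\beta$, we have $u\equiv1\bmod W_r$. Hensel's lemma and (5.2) give $\lambda_r(u)=0$.

On the other hand, $b\equiv\theta\bmod Q_{\mathbf i}$. Since $b\in F$, also $b\equiv\sigma\theta\bmod\sigma Q_{\mathbf i}$. Exactly one of $\theta,\sigma\theta$ equals $\alpha$, and neither equals $\beta$. So (3) and (5.3) give $\lambda_r(f(b))=e\,i_r$. In the same way $\lambda_r(f(b'))=e\,j_r$. Therefore

$$\lambda_r(u)=e(i_r-j_r)\neq0,$$

a contradiction. ∎

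## 6. The remaining cases of Theorem A

Again suppose that $d\ge4$ and that $G+G$ is covered by finitely many translates of $G$. By induction, so is every $G^{(m)}$. Two cases remain:

* $F$ is global and contains $\zeta$;
* $F$ is finitely generated of transcendence degree one over an infinite field.

**Lemma 6.1.** *Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field. Let $b:X\to\mathbb P^1$ be separable of degree $m$, and let $P'\subset\mathbb P^1$ have $h$ elements. Suppose that all but at most $r$ points of $b^{-1}(P')$ have ramification index divisible by $n$. Then*

$$\big(h(1-1/n)-2\big)m\le2g-2+r.$$

*Proof.* We have $|b^{-1}(P')|\le r+hm/n$. The Riemann–Hurwitz formula gives $2g-2\ge-2m+hm-|b^{-1}(P')|$. ∎

For $h\ge3$ and $n\ge5$, the coefficient of $m$ is positive.

In characteristic $p$ we have $\Phi_n(b^p)=\Phi_n(b)^p$, and $p\nmid n$. Over a perfect constant field we may therefore extract $p$-th roots to make a nonconstant function $b$ separable, without changing the set of places at which $c(b)$ is ramified.

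### 6.1. Global fields containing $\zeta$

By Theorem C, $\{\zeta,F^*\}\subset\Xi+G$ for some finite set $\Xi$. Choose a nonempty finite set $S$ of places containing the archimedean places, those dividing $n$, and those at which an element of $\Xi$ is ramified. Enlarge $S$ so that the ring $\mathcal O_S$ of $S$-integers is a principal ideal domain.

For each prime $v=(\pi)$ of $\mathcal O_S$, write $\{\zeta,\pi\}=\xi_v+c(b_v)$ with $\xi_v\in\Xi$. Outside $S$, the element $c(b_v)$ is ramified exactly at $v$. In the function field case $b_v$ is nonconstant, and we replace it by a separable function with the same property. In either case the $b_v$ are pairwise distinct.

Choose three distinct roots $\theta_1,\theta_2,\theta_3\in P$ not congruent to $b_v$ modulo $v$. By Lemma 2.1, every zero of $b_v-\theta_i$ outside $S$ has order divisible by $n$.

In the function field case, Lemma 6.1 bounds $\deg b_v$ independently of $v$. A global function field has only finitely many elements of bounded degree, so this is a contradiction.

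In the number field case we use, as in [XL], Faltings' theorem [F]: a smooth projective curve of genus at least $2$ has only finitely many points over a number field. Write $b_v=x/y$ with $x,y$ coprime in $\mathcal O_S$. Then $x-\theta_iy=u_iz_i^n$, where $z_i\in\mathcal O_S$ and the $u_i$ belong to a fixed finite set of representatives of $\mathcal O_S^*/\mathcal O_S^{*n}$. Hence

$$(\theta_2-\theta_3)u_1z_1^n+(\theta_3-\theta_1)u_2z_2^n+(\theta_1-\theta_2)u_3z_3^n=0.$$

This is one of finitely many smooth plane curves, each of genus $(n-1)(n-2)/2\geq6$. Given the $\theta_i$ and $u_i$, the point $(z_1:z_2:z_3)$ determines $(b_v-\theta_1)/(b_v-\theta_2)$, and hence $b_v$. So there are only finitely many $b_v$, a contradiction. ∎

### 6.2. Function fields over an infinite field

Let $F$ be finitely generated of transcendence degree one over an infinite field $k$, and let $t\in F$ be transcendental over $k$. The compositum $F\bar k$ is the function field of a smooth projective curve $X$ over $\bar k$.

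For an algebraically closed field $\Omega\supset\bar k$ and a nonconstant $b\in\Omega(X)$, let $Z(b)\subset X(\Omega)$ be the set of zeros of $\Phi_n(b)$ whose multiplicity is not divisible by $n$. This is the set of points at which $c(b)$ is ramified.

**Step 1: passing to generic parameters.** Write $G^{(3)}\subset\Xi+G$ with $\Xi$ finite. Let $S\subset X(\bar k)$ be the finite set of points at which the image of some element of $\Xi$ is ramified. For $s=(s_1,s_2,s_3)$, let $Y_i$ be the set of points $x$ with $t(x)+s_i\in P$.

In all but finitely many fibres of $t$, every multiplicity equals the inseparable degree of $t$, which is prime to $n$. So for $s\in k^3$ outside a proper Zariski closed set, we have $Z(t+s_i)=Y_i$, and the sets $S,Y_1,Y_2,Y_3$ are pairwise disjoint. Writing $\sum_ic(t+s_i)=\xi+c(b)$ with $\xi\in\Xi$, we obtain a nonconstant $b\in\bar k(X)$ with

$$Z(b)\setminus S=Y_1\cup Y_2\cup Y_3.\tag{6.1}$$

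We may take $b$ separable. Lemma 6.1 then gives $\deg b\le m_0$, with $m_0$ independent of $s$.

Maps $X\to\mathbb P^1$ of degree at most $m_0$ form a scheme of finite type, and (6.1) is a constructible condition on $(s,b)$. By Chevalley's theorem, solvability of (6.1) with $1\le\deg b\le m_0$ defines a constructible subset of $\mathbb A^3_{\bar k}$, compatibly with extension of algebraically closed fields. This subset is dense because $k$ is infinite, so it contains the generic point.

From now on let $s_1,s_2,s_3$ be independent variables, let $\Omega=\overline{\bar k(s_1,s_2,s_3)}$, and let $b\in\Omega(X)$ be a nonconstant solution of (6.1). Put $m=\deg b$. The zero divisor of $\Phi_n(b)$ has degree $dm$, and the $Y_i$ are disjoint. After renumbering, the part of this divisor supported on $Y_1$ has degree at most $dm/3$.

**Step 2: a derivation that does not kill $b$.** Let $k_1$ be the algebraic closure of $\bar k(s_2,s_3)$ in $\Omega$. The points of $S\cup Y_2\cup Y_3$ are $k_1$-rational, and those of $Y_1$ are not. Hence $b\notin k_1(X)$.

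Choose $K\subset\Omega$, finitely generated over $k_1$, with $b\in K(X)$. The extension $K(X)/k_1(X)$ is regular of transcendence degree one. So $b$ is transcendental over $k_1(X)$, and $K(X)$ is finite over $k_1(X)(b)$. In characteristic $p$ we have $[K(X):K^{p^j}(X)]=p^j$. Replacing $K$ by some $K^{p^j}$, we may therefore assume that $b\notin K^p(X)$.

Take a nonzero $k_1$-derivation $\delta$ of $K$, and extend it to $K(X)$ so that it kills $k_1(X)$. Its kernel is $k_1(X)$ in characteristic zero, and $K^p(X)$ in characteristic $p$. Thus $\delta b\neq0$.

**Step 3: counting zeros and poles.** The derivation $\delta$ preserves every local ring of the curve $X_K$. Since $\delta b=-b^2\delta(1/b)$, the polar divisor of $\delta b$ has degree at most $2m$.

Let $y$ be a closed point of $X_K$ at which $\Phi_n(b)$ vanishes, to order $e_y$. Then $b-\theta$ has order $e_y$ at $y$ for some $\theta\in P$, and $\delta b=\delta(b-\theta)$. There are three possibilities.

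* If $y$ is $k_1$-rational, it has a uniformizer killed by $\delta$. So $\operatorname{ord}_y\delta b\ge e_y$.
* If $n\mid e_y$, then $\operatorname{ord}_y\delta b\ge e_y-1\ge(1-1/n)e_y$.
* Otherwise, the geometric points above $y$ are not $k_1$-rational. Their multiplicity is $e_y$ times the inseparable degree of $y$, so it is not divisible by $n$. By (6.1) they all lie in $Y_1$.

Points of the third kind account for at most $dm/3$ of the degree of the zero divisor of $\Phi_n(b)$. Comparing the zeros and poles of $\delta b$ gives

$$2m\ \ge\ \Big(1-\frac1n\Big)\cdot\frac23\,dm\ \ge\ \frac45\cdot\frac23\cdot4m=\frac{32}{15}\,m .$$

This contradiction completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We construct a homomorphism $\phi:K_2(\mathbb Q)\to\mathbb Q_3/\mathbb Z_3$ and show that $9\phi$ has the required properties. The construction was motivated by the relation between the expression (3.1) and the dilogarithm; compare [CGZ].

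### 7.1. The homomorphism

Let $\mu$ be the group of all roots of unity in $\overline{\mathbb Q}$. Put $M=\operatorname{Hom}(\mu,\mathbb Q_3/\mathbb Z_3)$, with Galois action $(gf)(\epsilon)=f(g^{-1}\epsilon)$. This is the module $\mathbb Z_3(-1)$. Since the mod $3$ cyclotomic character has order two, $3^rM/3^{r+1}M\cong\mu_3$ for every $r\geq0$.

Let $\Gamma$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\{3,\infty\}$. We have $H^0(\Gamma,\mu_3)=0$. By Kummer theory, $H^1(\Gamma,\mu_3)$ has order $3$ and is generated by the class of $3$. Tate's Euler characteristic formula [NSW, (8.7.4)] reads

$$\frac{|H^0(\Gamma,\mu_3)|\,|H^2(\Gamma,\mu_3)|}{|H^1(\Gamma,\mu_3)|}=\frac{|\mu_3(\mathbb R)|}{|\mu_3|}=\frac13 .$$

Hence $H^2(\Gamma,\mu_3)=0$. So the Kummer cocycle $g\mapsto g(\sqrt[3]3)/\sqrt[3]3$, regarded as having values in $M/3M$, lifts successively to each $M/3^rM$. In the limit we obtain a continuous cocycle $\eta:\Gamma\to M$.

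If $h\in\Gamma$ fixes the $3$-primary part of $\epsilon\in\mu$, and $g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, then

$$\eta(ghg^{-1})(g\epsilon)=\eta(h)(\epsilon).\tag{7.1}$$

To see this, evaluate $\eta(ghg^{-1})=\eta(g)+g\eta(h)-ghg^{-1}\eta(g)$ at $g\epsilon$. The first and last terms cancel.

For a prime $q\ne3$, choose a place $\mathfrak Q\mid q$ of $\overline{\mathbb Q}$, with Frobenius element $\operatorname{Fr}_{\mathfrak Q}\in\Gamma$. For $u\in\mathbb F_q^*$, let $[u]\in\mu_{q-1}$ be its lift at $\mathfrak Q$. Define

$$\phi_q(u)=\eta(\operatorname{Fr}_{\mathfrak Q})([u]),\qquad\phi(\xi)=\sum_{q\neq3}\phi_q(\partial_q\xi)\quad\text{for }\xi\in K_2(\mathbb Q).$$

By (7.1), the homomorphism $\phi_q$ does not depend on $\mathfrak Q$.

**Lemma 7.1.** *If $q\equiv1\pmod3$ and $3$ is not a cube modulo $q$, then $\phi_q$ is injective on the $3$-primary part of $\mathbb F_q^*$. Moreover, $\phi$ is surjective.*

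*Proof.* For such $q$, Frobenius moves $\sqrt[3]3$, so $\eta(\operatorname{Fr}_{\mathfrak Q})\notin3M$. An element of $M\setminus3M$ is injective on $\mu_{3^\infty}$. This proves the first assertion.

The abelian field $\mathbb Q(\mu_{3^r})$ contains no cube root of $3$. By Chebotarev's theorem, for every $r$ there are primes $q$ as above with $q\equiv1\pmod{3^r}$. The tame symbols map $K_2(\mathbb Q)$ onto $\bigoplus_q\mathbb F_q^*$ [M, §11]. So the image of $\phi$ is infinite, and hence is all of $\mathbb Q_3/\mathbb Z_3$. ∎

### 7.2. Its values on cyclotomic elements

**Proposition 7.2.** *We have $9\phi(c_n(a))=0$ for every $n\geq1$ and every $a\in\mathbb Q$ with $a\Phi_n(a)\ne0$.*

*Proof.* The elements $c_1(a)=\{a,-1\}$ and $c_2(a)=\{-1,1+a\}$ are killed by $2$. For $n\ge3$, the tame symbols of $c_n(a)$ are $n$-th roots of unity by Lemma 2.1. This settles the case $27\nmid n$.

Assume $27\mid n$, and let $m$ be the prime-to-$3$ part of $n$. Put $L=\mathbb Q(\zeta)$, and let $\sigma_j$ be the automorphism $\zeta\mapsto\zeta^j$.

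**Step 1: reciprocity.** The formula $\chi(h)=\eta(h)(\zeta)$ defines a continuous character $\operatorname{Gal}(\overline{\mathbb Q}/L)\to\mathbb Q_3/\mathbb Z_3$, unramified outside $3$. Regard it as an idele class character, and let $\chi_3$ be its restriction to $(L\otimes\mathbb Q_3)^*$. As $L$ is totally complex, Artin reciprocity gives

$$\chi_3(u)+\sum_{\mathfrak q\nmid3}\operatorname{ord}_{\mathfrak q}(u)\,\chi(\operatorname{Fr}_{\mathfrak q})=0\qquad(u\in L^*).\tag{7.2}$$

By (7.1) and the Galois equivariance of the Artin map,

$$j\,\chi_3(\sigma_ju)=\chi_3(u)\qquad(u\in(L\otimes\mathbb Q_3)^*).\tag{7.3}$$

By (7.2), $\chi_3$ kills $\mathbb Z[\zeta,1/3]^*$. By (7.3) with $j=-1$, it kills $\mathbb Q_3^*$.

Write $a=x/y$ with coprime integers $x,y$. Let $\mathfrak q$ be a prime of $L$ above $q\ne3$ that divides $x-\zeta y$. Then $q\nmid y$ and $\zeta\equiv a\bmod\mathfrak q$. Since the ring of integers is $\mathbb Z[\zeta]$, the prime $\mathfrak q$ has residue field $\mathbb F_q$ and is the only prime above $q$ dividing $x-\zeta y$. Taking norms gives $\operatorname{ord}_{\mathfrak q}(x-\zeta y)=e_q(a)$, and shows that every $q\ne3$ with $e_q(a)>0$ arises in this way.

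At a place $\mathfrak Q\mid\mathfrak q$, the root of unity $\zeta/[\bar a]$ reduces to $1$. It therefore has $q$-power order and is killed by every element of $M$. Thus $\chi(\operatorname{Fr}_{\mathfrak q})=\phi_q(\bar a)$. Lemma 2.1 and (7.2) now give

$$\phi(c_n(a))=-\chi_3(x-\zeta y)=-\chi_3(a-\zeta).\tag{7.4}$$

**Step 2: $3\chi_3$ kills $1+3\Lambda$, where $\Lambda=\mathbb Z[\zeta]\otimes\mathbb Z_3$.** The exponential is an isomorphism $3\Lambda\to1+3\Lambda$. Put $\nu(w)=\chi_3(\exp3w)$. This map is $\mathbb Z_3$-linear on $\Lambda$ and satisfies $\nu(\sigma_jw)=j^{-1}\nu(w)$. The $n$-th roots of unity span $\Lambda$, so it suffices to prove $3\nu(\epsilon)=0$ for each $\epsilon\in\mu_n$. Let $3^s$ be the exact power of $3$ dividing the order of $\epsilon$.

If $s\le1$, take $j=1+3m$. Then $\sigma_j\epsilon=\epsilon$, so $3m\,\nu(\epsilon)=0$. Hence $3\nu(\epsilon)=0$.

If $s\ge2$, take $j=1+3^{s-1}m$. Then $\sigma_j\epsilon=\omega\epsilon$, where $\omega$ is a primitive cube root of unity fixed by $\sigma_j$. Hence $\epsilon+\sigma_j\epsilon+\sigma_j^2\epsilon=0$, and so

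$$(1+j^{-1}+j^{-2})\,\nu(\epsilon)=0.$$

Since $j\equiv1\pmod3$, we have $1+j+j^2\equiv3\pmod9$. Again $3\nu(\epsilon)=0$.

**Step 3: $9\chi_3(a-\zeta)=0$.** If $v_3(a)>0$, then $a-\zeta\in-\zeta(1+3\Lambda)$. If $v_3(a)<0$, then $a-\zeta\in a(1+3\Lambda)$. As $\chi_3$ kills $-\zeta$ and $a$, Step 2 settles both cases.

Otherwise $a=\varepsilon+3w$ with $\varepsilon=\pm1$ and $w\in\mathbb Z_3$. Put $\varpi=\varepsilon-\zeta$. The order of $\varepsilon\zeta$ is divisible by $27$. If this order is not a power of $3$, then $\varpi$ is a unit of $\mathbb Z[\zeta]$. If it equals $3^r$, then $\varpi^{2\cdot3^{r-1}}$ is $3$ times a unit. In both cases $\chi_3(\varpi)=0$, and $\varpi^3$ divides $3$. Therefore

$$\Big(\frac{a-\zeta}{\varpi}\Big)^3=\Big(1+\frac{3w}{\varpi}\Big)^3\in1+3\Lambda .$$

Step 2 gives $9\chi_3(a-\zeta)=0$, and (7.4) finishes the proof. ∎

### 7.3. The symbol $\{3,109\}$

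By Lemma 7.1 and Proposition 7.2, the homomorphism $9\phi$ is surjective and kills every cyclotomic element.

The symbol $\{3,109\}$ has tame symbol $3$ at $109$. Its other tame symbols are trivial, because $109\equiv1\pmod3$. Its real Hilbert symbol is also trivial. Modulo $109$ we have $3^9\equiv63$ and $63^2+63+1\equiv0$, so $3$ has order $27$ in $\mathbb F_{109}^*$.

By Tate's computation of $K_2(\mathbb Q)$ [M, §11], an element is determined by its tame symbols and its real Hilbert symbol. Hence $\{3,109\}$ has order $27$.

Since $108=4\cdot27$, an element of order $27$ in $\mathbb F_{109}^*$ is not a cube. By Lemma 7.1, $\phi(\{3,109\})=\phi_{109}(3)$ has order $27$. Thus $9\phi(\{3,109\})\neq0$, and Theorem B is proved. ∎

## 8. Proof of Proposition D

Take $n=l$ and $F_0=\mathbb Q(\zeta)$. Choose distinct rational primes $q_1,\dots,q_r\ne l$. Tame symbols show that the elements $\{\zeta,q_i\}$ generate a subgroup $H\cong(\mathbb Z/l)^r$ of $K_2(F_0)$.

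Let $E\supset F_0$ be a number field, and let $u\in E\setminus\{0,1\}$. The polynomial

$$(1-\zeta^{-1}x)^{1+l^2}-u\prod_{j=2}^{l-1}(1-\zeta^{-j}x)^{l-j}$$

has degree $1+l^2$. So it has a root $a$ with $[E(a):E]$ prime to $l$. Neither $0$ nor any root of $\Phi_l$ is a root of this polynomial. By (3.1), $c_l(a)=\{\zeta,u\}$ in $K_2(E(a))$.

Apply this successively to the nonzero elements of $H$. We obtain a finite extension $F/F_0$, of degree prime to $l$, such that the image of $H$ lies in $G_l(F)$. Restriction followed by transfer is multiplication by $[F:F_0]$, so $H$ injects into $K_2(F)$. ∎
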